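\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eq}[1]{#1\text{\rm-eq-asdim}\;}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\Fin{{\mathcal F\mathrm{in}}}
\def\vcyc{{\mathcal{VC}\mathrm{yc}}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\bX{{\overline X}}
\def\dX{{\partial X}}

\title{On equivariant asymptotic dimension of compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

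\begin{document}
\maketitle

\paragraph{Abstract.}
We study how much equivariant asymptotic dimension can grow when one passes from a boundary $\dX$ to the compactification $\bX=X\cup\dX$. If the value for $\dX$ is $n$, a theorem of Sawicki bounds the value for $\bX$ by $n+\dim X+1$.

We prove the bound $\max\{n+1,\gd_\cF G\}$, where $\gd_\cF G$ is the dimension of the classifying space of the family. It is attained for every $n\geq1$. For proper actions on $X$ and the family of virtually cyclic subgroups, we obtain $\max\{n+2,\gd_\Fin G\}$. The same method shows that, for groups of finite cohomological dimension, amenability dimension exceeds dynamic asymptotic dimension by at most one.

\paragraph{Mathematics Subject Classification (2020).} 20F65 (37B05, 54F45, 55R35).

\paragraph{Keywords.} Equivariant cover, amenability dimension, classifying space, dynamic asymptotic dimension, Lipschitz homotopy.

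\section*{Introduction}

In their work on the Farrell--Jones conjecture, Bartels, L\"uck, and Reich \cite{BLR} constructed equivariant coverings of $G\times\bX$ that have bounded dimension and are arbitrarily wide in the direction of the group $G$. The least possible bound is the equivariant asymptotic dimension. We refer to \cite{Bar} for its applications.

Typically $\bX$ compactifies a complex $X$, and the difficulty lies in the boundary $\dX=\bX\setminus X$. Sawicki \cite[Theorem 1.9]{Saw} proved that
\begin{equation}\label{old}
\eq\cF G\times\bX\ \leq\ \eq\cF G\times\dX+\dim X+1
\end{equation}
when $\bX$ is metrisable and $X$ is a complex with stabilisers in the family $\cF$. His covering is the union of a covering of $G\times X$ and a thickened covering of $G\times\dX$, so the multiplicities add up. For asymptotic dimension and its dynamic version, union theorems give a maximum instead of a sum \cite{BD,Bon}. We prove an estimate of that kind. Below, $\gd_\cF G$ is the least dimension of a model for the classifying space $E_\cF G$.

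\begin{thmA}[Corollary \ref{cor:main}]
Let $\bX$ be a compact Hausdorff $G$-space, let $X$ be an open invariant subset, and let $n=\eq\cF G\times\dX$.
\begin{enumerate}
\item[(a)] If $X$ admits a $G$-map to a complex with stabilisers in $\cF$, then
\[\eq\cF G\times\bX\leq\max\{n+1,\ \gd_\cF G\}.\]
\item[(b)] If $\cF=\vcyc$ and $X$ admits a $G$-map to a complex with finite stabilisers, then
\[\eq\vcyc G\times\bX\leq\max\{n+2,\ \gd_\Fin G\}.\]
\end{enumerate}
\end{thmA}

In particular, the right-hand side of \eqref{old} drops to $\max\{n+1,\dim X\}$ when $X$ is a model for $E_\cF G$. In the situation motivating \cite{Saw}, where $\cF=\vcyc$ and $X$ is a model for $E_\Fin G$, it drops to $\max\{n+2,\dim X\}$. For groups of finite cohomological dimension the second term can be removed altogether (Corollary \ref{cor:cd}). Both Theorem A and \eqref{old} are special cases of Theorem \ref{thm:ext}, which does not require metrisability.

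Neither the summand $1$ nor the classifying space can be omitted from (a).

\begin{thmB}[Theorem \ref{thm:sharp}]
For every $n\geq1$ there is an example with $\gd_\cF G=n$ in which the equivariant asymptotic dimension is $n$ for $\dX$ and $n+1$ for $\bX$. If $\gd_\cF G$ is not restricted, then equality occurs in \eqref{old} for all values of $n$ and $\dim X$.
\end{thmB}

For the family $\cT$ consisting of the trivial subgroup, our invariant is known as amenability dimension. Kerr \cite[Theorem 5.14]{Ker} compared it with the dynamic asymptotic dimension of Guentner, Willett, and Yu \cite{GWY}. For a free action of a torsion-free group on a compact metrisable space $Y$, his result gives
\begin{equation}\label{kerr}
1+\eq\cT G\times Y\leq(1+\dad(G\curvearrowright Y))(1+\dim Y).
\end{equation}
In Section \ref{s:dad} we obtain the optimal comparison for groups of finite cohomological dimension.

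\begin{thmC}[Theorem \ref{thm:dad}]
If $\cd G<\infty$, then every non-empty compact Hausdorff $G$-space $Y$ satisfies
\[\dad(G\curvearrowright Y)\leq\eq\cT G\times Y\leq\dad(G\curvearrowright Y)+1.\]
\end{thmC}

To lower the dimension, one would like to compose an almost equivariant map into a large complex with an equivariant map into a smaller one. The latter usually cannot be Lipschitz, so almost equivariance is lost. We show that on a join of $n+1$ complexes it can be made Lipschitz in the $n$ join directions, provided that the target dimension exceeds $n$. We then arrange that all other directions are traversed much more slowly.

The first step rests on a statement about families of discs, proved in Appendix \ref{app}. It involves no group action and builds on Gromov's method of shortening families of loops \cite{Gro}.

\section{Extending from the boundary -- the estimate and its sharpness}

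\subsection{Definitions}

Throughout, $G$ is a group with a finite symmetric generating set $S\ni1$, and compact spaces are Hausdorff. A \emph{family} is a non-empty set of subgroups of $G$ closed under conjugation and passing to subgroups. The families of trivial, finite, and virtually cyclic subgroups are $\cT$, $\Fin$, and $\vcyc$.

\begin{defi}
For a compact $G$-space $Y$, the number $\eq\cF G\times Y$ is the least $n\geq0$ with the following property. For every $r$ there is an open covering of $G\times Y$, invariant under the diagonal action and of multiplicity at most $n+1$, such that:
\begin{enumerate}
\item each member has its stabiliser in $\cF$ and is disjoint from its other translates;
\item each set $gS^r\times\{y\}$ lies in a member.
\end{enumerate}
If there is no such $n$, the number is infinite.
\end{defi}

Simplicial complexes carry the weak topology. Their points are probability vectors $z=(z_v)$ on the vertex set, and distances are measured in the $\ell_1$-norm. An \emph{$\cF$-complex} is a simplicial $G$-complex in which the stabiliser of each simplex belongs to $\cF$ and fixes the simplex pointwise. The last condition can always be achieved by barycentric subdivision.

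If $\|z-z'\|<2$, let $z\wedge z'=\min(z,z')/\|\min(z,z')\|$. This point is supported in $\supp z\cap\supp z'$, and
\begin{equation}\label{wedge}
\|z-z\wedge z'\|\leq\|z-z'\|,\qquad \|z'-z\wedge z'\|\leq\|z-z'\|.
\end{equation}
Hence a map between complexes is Lipschitz (uniformly continuous) if it is so on each simplex, with a common constant (modulus). For instance, barycentric subdivision of a finite-dimensional complex is bi-Lipschitz.

Let $K$ be a complex of dimension at most $N$ and put $\theta=1/(2N+2)$. The \emph{truncation}
\[\kappa(z)_v=\frac{(z_v-\theta)_+}{\sum_w(z_w-\theta)_+}\]
is an $8$-Lipschitz map from the $\theta/2$-neighbourhood of $K$ in $\ell_1$ to $K$, because the denominator is at least $1/4$ there. It commutes with automorphisms of $K$, maps each simplex into itself, and satisfies
\begin{equation}\label{trunc}
\|z-z'\|\leq\theta\implies\supp\kappa(z)\subseteq\supp z'.
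\end{equation}
In particular, it sends $\ell_1$-compact sets into finite subcomplexes.

Let $V=\coprod_{H\in\cF}G/H$ and let $J_m=J_m(\cF)$ be the join of $m+1$ copies of $V$. For $H\in\cF$, the fixed set $J_m^H$ is a join of $m+1$ non-empty sets, so it is $(m-1)$-connected. Thus every $G$-CW-complex of dimension at most $m$ with stabilisers in $\cF$ admits a $G$-map to $J_m$. For an $\cF$-complex, this map can be chosen simplicial on the barycentric subdivision, hence Lipschitz.

A continuous map $\psi$ from $Y$ to an $\cF$-complex is \emph{$\eps$-equivariant} if $\|\psi(sy)-s\psi(y)\|\leq\eps$ for all $s\in S$ and $y\in Y$. By \cite[Theorem 2.4 and Subsection 2.3]{Saw} (see also \cite[Proposition 4.5]{GWY}), we have $\eq\cF G\times Y\leq n$ if and only if for every $\eps>0$ there is such a map into an $\cF$-complex of dimension at most $n$. By the preceding remarks, its image may be required to lie in a finite subcomplex of $J_n$. We will only use this characterisation.

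Finally, a model for $E_\cF G$ is a $G$-CW-complex with stabilisers in $\cF$ in which every $H\in\cF$ has a contractible fixed set. It receives a $G$-map from every $\cF$-complex.

\subsection{Maps defined on joins}

We write points of a join $E_0*\dots*E_n$ as $\sum_it_ie_i$, with $t\in\Delta^n$ and $e_i\in E_i$.

\begin{prop}\label{prop:join}
Let $E_0,\dots,E_n$ be finite-dimensional $\cF$-complexes and let $m>n$. If $E_0*\dots*E_n$ admits a $G$-map to $J_m$, then it admits one, $\rho$, such that for some $L<\infty$
\[\Big\|\rho\Big(\sum_it_ie_i\Big)-\rho\Big(\sum_it_i'e_i\Big)\Big\|\leq L\|t-t'\|\]
for all $t,t'\in\Delta^n$ and $e_i\in E_i$.
\end{prop}

\begin{proof}
By a \emph{fibre} we mean a set $\{\sum_{i\in I}t_ie_i: t\in\Delta^I\}$, where $I\subseteq\{0,\dots,n\}$ and the points $e_i$ are fixed. We show by induction on $q$ that some $G$-map $\rho$ is $L_q$-Lipschitz on all fibres contained in the $q$-skeleton, for some $L_q\geq1$. This is trivial for $q=0$.

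Take such a map for $q-1$ and precompose it with the join of the truncations of $E_0,\dots,E_n$. That join preserves simplices and maps fibres isometrically to fibres, so the inductive hypothesis persists.

Let $\sigma$ be a $q$-simplex with stabiliser $H$. It is a join of simplices $\sigma_i\subseteq E_i$, $i\in I$. Put $P=\prod_{i\in I}\sigma_i$. The quotient map $P\times\Delta^I\to\sigma$ is a homeomorphism between the interiors and maps the boundary onto $\partial\sigma$. Composing it with $\rho$ gives
\[f\colon P\times\Delta^I\to J_m^H.\]
Each $f(p,\cdot)$ is $L_{q-1}$-Lipschitz on the facets of $\Delta^I$, hence $2L_{q-1}$-Lipschitz on $\partial\Delta^I$. For $p$ in a neighbourhood of $\partial P$ it is $L_{q-1}$-Lipschitz on all of $\Delta^I$, since truncation moves the corresponding fibre into $\partial\sigma$.

The simplex $\Delta^I$ is bi-Lipschitz equivalent to a ball of dimension less than $m$. By Proposition \ref{prop:discs}, $f$ is homotopic in $J_m^H$, relative to the boundary, to a map that is $L_q$-Lipschitz in the second variable. The constant $L_q$ depends only on $m$, $q$, and $L_{q-1}$. Perform this homotopy on one $q$-simplex from each orbit and extend it equivariantly to the $q$-skeleton. The equivariant homotopy extension property completes the step.
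\end{proof}

\subsection{The extension theorem}

From now on $\bX$ is a compact $G$-space, $X$ is an open invariant subset, and $\dX=\bX\setminus X$.

\begin{thm}\label{thm:ext}
Assume that $\eq\cF G\times\dX\leq n$ and that there is a $G$-map $\xi\colon X\to E$ to a finite-dimensional $\cF$-complex. If $m>n$ and $E*J_n$ admits a $G$-map to $J_m$, then
\[\eq\cF G\times\bX\leq m.\]
\end{thm}

The hypothesis on $m$ always holds for $m=n+\dim E+1$, which gives \eqref{old}.

\begin{proof}
We replace $E$ by its barycentric subdivision. Apply Proposition \ref{prop:join} to $E_0=E*V$ and $E_1=\dots=E_n=V$, whose join is $E*J_n$. This fixes $\rho$ and $L$. Given $\eps\in(0,1/2)$, we will construct a map
\[\Phi=\sum_{i=0}^nt_ie_i\colon\bX\to E*J_n\]
such that $\rho\Phi$ is $(6L+1)\eps$-equivariant.

\emph{Step 1: a neighbourhood of the boundary.}
Let $K$ be the second barycentric subdivision of $J_n$. Its vertices are chains $c=(\tau_0\subsetneq\dots\subsetneq\tau_i)$ of simplices of $J_n$, and we call $i$ the colour of $c$. Adjacent vertices are nested chains, so they have different colours. Let $\pi(c)\in V$ be the vertex of $\tau_0$ lying in the earliest copy of $V$. The map $\pi$ is equivariant. If $c'$ is adjacent to $c$, then the smallest simplex of $c'$ is a face of the largest simplex of $c$. Therefore
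\begin{equation}\label{star}
\text{$\pi$ takes finitely many values on the neighbours of any vertex.}
\end{equation}

For any $\eps'>0$, there is an $\eps'$-equivariant map from $\dX$ to $K$ with image in a finite subcomplex $K_0$. As $K_0$ is a Euclidean neighbourhood retract, the map extends to a map $U\to K_0$ on an open neighbourhood of $\dX$. After shrinking $U$, the equivariance error is below $2\eps'$ whenever $y,sy\in U$. Compose with the truncation and write the result as $\sum_ia_i(y)c_i(y)$. Here $a(y)\in\Delta^n$, and $c_i(y)$ is a vertex of $K_0$ of colour $i$, defined and locally constant on $U_i=\{y\in U:a_i(y)>0\}$. For $\eps'$ small enough and all $s\in S$ we get, using \eqref{trunc},
\begin{equation}\label{labels}
\begin{aligned}
\|a(sy)-a(y)\|&\leq\eps&&\text{if }y,sy\in U,\\
c_i(sy)&=sc_i(y)&&\text{if }y,sy\in U_i.
\end{aligned}
\end{equation}

\emph{Step 2: the weights.}
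Every compact $C\subseteq X$ has, for every $\delta>0$, a \emph{$\delta$-cutoff}. By this we mean a continuous $\lambda\colon\bX\to[0,1]$ that has compact support in $X$, equals $1$ on $C$, and satisfies $|\lambda(sy)-\lambda(y)|\leq\delta$ for $s\in S$. Indeed, choose $\lambda_1,\dots,\lambda_r\colon\bX\to[0,1]$ with compact supports in $X$ such that $\lambda_1=1$ on $C$ and $\lambda_{l+1}=1$ on $S\cdot\supp\lambda_l$. Then $\lambda_{l+1}(sy)\geq\lambda_l(y)$, so their average is a $1/r$-cutoff.

Let $\lambda$ be an $\eps$-cutoff of $S\cdot(\bX\setminus U)$ and put
\[t_0=\lambda+(1-\lambda)a_0,\qquad t_i=(1-\lambda)a_i\quad(i\geq1),\]
where the products vanish outside $U$. The map $t\colon\bX\to\Delta^n$ is continuous. If $y$ or $sy$ lies outside $U$, then $\lambda=1$ at both points. Together with \eqref{labels} this gives
\begin{equation}\label{weights}
\|t(sy)-t(y)\|\leq3\eps\qquad(y\in\bX,\ s\in S).
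\end{equation}

\emph{Step 3: a cocompact subcomplex.}
Put $C=S\cdot\supp\lambda$. Let $D\subseteq E$ be the subdivision of a finite subcomplex of the original complex containing $\xi(C)$. Let $W\subseteq V$ be the set of values of $\pi$ on the vertices of $K_0$ and their neighbours in $K$. It is finite by \eqref{star}. Define
\[M=G\cdot(D*W*\dots*W)\subseteq E*J_n,\]
with $n+1$ copies of $W$. Since $M$ has finitely many orbits of simplices, $\rho$ is uniformly continuous on $M$. Choose $\delta>0$ such that
\begin{equation}\label{modulus}
z,z'\in M,\ \|z-z'\|\leq2\delta\implies\|\rho(z)-\rho(z')\|\leq\eps.
\end{equation}
Now let $\mu$ be a $\delta$-cutoff of $C$. The point of the next step is that $\Phi$ takes values in $M$, however large the support of $\mu$ is.

\emph{Step 4: the points $e_i$.}
We define $e_i$ on $\{t_i>0\}$. For $i\geq1$ put $e_i(y)=\pi(c_i(y))$.

For a vertex $c$ of $K$, let $D_c$ be the union of the complexes $gD$ over all $g$ with $c\in gK_0$. Then $D_{gc}=gD_c$. Being a subdivided subcomplex, $D_c$ contains every simplex of $E$ whose vertices it contains. For $y\in X$, let $\xi^c(y)$ be the restriction of the vector $\xi(y)$ to the vertices of $D_c$.

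The set $\{t_0>0\}$ is the union of the open sets $\{\lambda>0\}$ and $U_0$. On the first one put $e_0=\xi$. On the second one put
\[e_0(y)=\mu(y)\xi^c(y)+\big(1-\|\mu(y)\xi^c(y)\|\big)\pi(c)\in E*V,\qquad c=c_0(y),\]
where $\mu\xi^c=0$ outside $X$. For $y\in U_0\cap C$ we have $\mu(y)=1$ and $\xi(y)\in D\subseteq D_c$, so this formula also gives $\xi(y)$. Thus $e_0$ is well defined and continuous, and it equals $\xi$ on $C\cap\{t_0>0\}$. It follows that $\Phi$ is continuous in the $\ell_1$-metric.

We check that $\Phi(y)\in M$. This is clear unless $y\in U_0$ and $\mu(y)\xi^c(y)\neq0$, where $c=c_0(y)$. In that case the support of $\xi^c(y)$ spans a simplex of $D_c$, so it lies in $gD$ for some $g$ with $g^{-1}c\in K_0$. Every $c_i(y)$ that occurs is equal or adjacent to $c$, so $g^{-1}\pi(c_i(y))\in W$. Hence $g^{-1}\Phi(y)\in D*W*\dots*W$.

Next, we claim that
\begin{equation}\label{slow}
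t_i(y)>0,\ t_i(sy)>0\implies\|e_i(sy)-se_i(y)\|\leq2\delta.
\end{equation}
For $i\geq1$ the difference vanishes by \eqref{labels}. Let $i=0$. If $\lambda$ is positive at $y$ or $sy$, then both points lie in $C$, and the difference vanishes because $\xi$ is equivariant. Otherwise both lie in $U_0$. Then $c_0(sy)=sc_0(y)$, and $\xi^{sc}(sy)=s\xi^c(y)$ for $y\in X$, so the difference has norm at most $2|\mu(sy)-\mu(y)|$.

\emph{Step 5: the estimate.}
Fix $y$ and $s$, and put $t'=t(y)\wedge t(sy)$. Consider the four points
\[\Phi(sy),\qquad\sum_it_i'\,e_i(sy),\qquad\sum_it_i'\,se_i(y),\qquad s\Phi(y).\]
They lie in $M$. By \eqref{wedge}, \eqref{weights}, and the choice of $\rho$, the $\rho$-images of the first two are at most $3L\eps$ apart, and so are those of the last two. By \eqref{slow} and \eqref{modulus}, the images of the middle two are at most $\eps$ apart. Hence $\rho\Phi\colon\bX\to J_m$ is $(6L+1)\eps$-equivariant, and $L$ does not depend on $\eps$.
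\end{proof}

To apply the theorem, we replace cells by classifying spaces of their stabilisers, as in the transitivity argument of L\"uck and Weiermann \cite{LW}. For $H\leq G$, the number $\gd_{\cF'}H$ refers to the members of $\cF'$ contained in $H$.

\begin{cor}\label{cor:main}
Let $\cF'\subseteq\cF$ be families with $\gd_{\cF'}H\leq h$ for all $H\in\cF$. Assume that $X$ admits a $G$-map to an $\cF'$-complex and that $\eq\cF G\times\dX\leq n$. If $m\geq n+h+1$ and a finite-dimensional model $Z$ for $E_{\cF'}G$ admits a $G$-map to $J_m(\cF)$, then $\eq\cF G\times\bX\leq m$. In particular,
\[\eq\cF G\times\bX\leq\max\{n+h+1,\ \gd_{\cF'}G\}.\]
\end{cor}

\begin{proof}
Put $E=J_{\dim Z}(\cF')$. There are $G$-maps $X\to Z\to E\to Z$. It suffices to show that the maps
\[Z\times J_n\to Z\to J_m\qquad\text{and}\qquad Z\times J_n\to J_n\subseteq J_m\]
are $G$-homotopic. Such a homotopy, pulled back to $E\times J_n$, defines a $G$-map $E*J_n\to J_m$, and Theorem \ref{thm:ext} applies.

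We build the homotopy by induction over the skeleta of $J_n$. For a simplex $\tau$ with stabiliser $H$, we have to extend an $H$-map $Z\times\partial(\tau\times[0,1])\to J_m$ over $Z\times\tau\times[0,1]$. As an $H$-space, $Z$ is a model for $E_{\cF'}H$, so we may replace it by an $H$-homotopy equivalent model of dimension at most $h$. The cells over which we extend then have dimension at most $h+n+1\leq m$. The extension exists because the relevant fixed sets in $J_m$ are $(m-1)$-connected.
\end{proof}

Part (a) of Theorem A is the case $\cF'=\cF$, $h=0$. Part (b) is the case $\cF'=\Fin$, $h=1$, since a virtually cyclic group has a point or a line as a model for $E_\Fin$.

The hypothesis on $X$ holds in all the cases considered in \cite[Theorem 1.9]{Saw}. This is clear for complexes. If $\bX$ is metrisable and $G$ acts properly on $X$ with stabilisers in $\cF'$, then $X/G$ is paracompact. A locally finite partition of unity on $X/G$, subordinate to the images of slices, gives a $G$-map from $X$ to a nerve, which is an $\cF'$-complex.

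\subsection{Groups of finite cohomological dimension}

The following lemma adapts the usual comparison between cohomological and asymptotic dimension, cf.\ \cite{Dra}.

\begin{lem}\label{lem:cd}
If $\cd G<\infty$ and $m>\asdim G$, then $EG$ admits a $G$-map to $J_m$.
\end{lem}

\begin{proof}
The group $G$ is torsion-free. If $m=1$, it is also finite, hence trivial. Let $m\geq2$. Then $J_m$ is simply connected and the obstructions lie in $H^{q+1}(G;\pi_qJ_m)$ for $q\geq m$. So it suffices to prove $\cd G\leq m$. As $\cd G$ is finite, this can be tested on free modules $\Z G\otimes A$, with $A$ free abelian \cite[VIII.2.3]{Bro}.

The Rips complexes $P_r$ of $G$ are free and cocompact, and their union is a model for $EG$. The cohomology of $P_r/G$ with coefficients in $\Z G\otimes A$ is $H_c^*(P_r;A)$. Take a uniformly bounded covering of $G$ of multiplicity at most $m$ such that every $r$-ball lies in a member. Assign to each element a member containing the $r$-ball about it, and to each member one of its elements. For large $R$, this factors the inclusion $P_r\to P_R$, up to contiguity, through proper simplicial maps to and from the nerve.

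Hence $H^q_c(P_R;A)\to H_c^q(P_r;A)$ vanishes for $q\geq m$. Both $\lim$ and $\lim^1$ of these towers are zero, and the Milnor sequence gives $H^q(G;\Z G\otimes A)=0$ for $q>m$.
\end{proof}

\begin{cor}\label{cor:cd}
Assume that $\cd G<\infty$, that $\bX$ is metrisable with $\dX\neq\emptyset$, and that $G$ acts properly on $X$. Then
\begin{align*}
\eq\cT G\times\bX&\leq\eq\cT G\times\dX+1,\\
\eq\vcyc G\times\bX&\leq\eq\vcyc G\times\dX+2.
\end{align*}
\end{cor}

\begin{proof}
Let $(\cF,h)$ be $(\cT,0)$ or $(\vcyc,1)$, and let $n=\eq\cF G\times\dX<\infty$. Nicas and Rosenthal \cite{NR} proved that $\asdim G\leq n+h$ whenever a non-empty compact metrisable $G$-space has equivariant asymptotic dimension at most $n$ and all members of $\cF$ have asymptotic dimension at most $h$. Since $EG$ has a finite-dimensional model, Lemma \ref{lem:cd} lets us apply Corollary \ref{cor:main} with $\cF'=\cT$ and $m=n+h+1$.
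\end{proof}

\subsection{Sharpness}

We use the standard generators of $\Z^r$ and the function $\beta(x)=\prod_i(1-|x_i|)_+$ on $\R^r$, whose integer translates form a partition of unity. The case $n=1$ of the next lemma goes back to Chinen and Yamauchi; see the account in \cite[Section 1]{LiW}.

\begin{lem}\label{lem:connected}
If $n\geq1$ and $Y$ is a non-empty path-connected compact $\Z^n$-space, then $\eq\cT\Z^n\times Y\geq n+1$.
\end{lem}

\begin{proof}
Here $V=\Z^n$. Suppose that $\psi\colon Y\to J_n$ is $\eps$-equivariant, with $\eps$ small and with image in a finite subcomplex. Define $\Psi_y\colon\R^n\to J_n$ by
\[\Psi_y(x)=\kappa\Big(\sum_{g\in\Z^n}\beta(x-g)\,g\psi(g^{-1}y)\Big).\]
The points averaged over a unit cube are at most $n\eps$ apart. So $\Psi_y$ is well defined and $C_n\eps$-Lipschitz, with $C_n$ depending only on $n$. Moreover, $\Psi_{gy}(x+g)=g\Psi_y(x)$.

There is $R$ such that all vertices in $\supp\Psi_y(x)$, viewed in $\Z^n$, are within $R$ of $x$. Thus $\Psi_y$ is a proper map into the locally finite subcomplex $K\subseteq J_n$ of simplices whose vertices are at most $2R$ apart. Its composition with the simplexwise affine map $K\to\R^n$ is within $R$ of the identity. Therefore the class $z_y=(\Psi_y)_*[\R^n]$ in locally finite homology is non-zero. As $\dim K\leq n$, this class is a simplicial cycle.

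Paths in $Y$ give proper homotopies, so $z_y$ does not depend on $y$. Since $z_{gy}=gz_y$, it is invariant. Choose an $n$-simplex $\tau$ with non-zero coefficient and fix $y$. Then $\Psi_y$ has non-zero degree over every $g\tau$, so its image contains all these simplices. The preimages of their interiors are disjoint and have volume at least $c_n\eps^{-n}$, where $c_n>0$ depends only on $n$. The preimage of $g\tau$ lies within a fixed distance of $g$. Summing over $g$ in larger and larger cubes gives $c_n\eps^{-n}\leq1$, which fails for small $\eps$.
\end{proof}

\begin{thm}\label{thm:sharp}
There are examples of the following two kinds. In each, $\bX$ is a metrisable compactification of a free simplicial $G$-complex $X$, and $\eq\cF G\times\dX=n$.
\begin{enumerate}
\item[(a)] For every $n\geq1$, an example with $\gd_\cF G=n$ and $\eq\cF G\times\bX=n+1$.
\item[(b)] For all $n,d\geq0$, an example with $\dim X=d$ and $\eq\cF G\times\bX=n+d+1$.
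\end{enumerate}
\end{thm}

\begin{proof}
Ad (a). Let $G=\Z^n$ and $\cF=\cT$. Take a free action of $G$ on the circle by rotations and blow up one orbit to intervals, as in Denjoy's construction. We obtain a free action on a circle $\bX$. The union $X$ of the open inserted intervals is dense and equivariantly homeomorphic to $G\times\R$, and $\dX$ is a Cantor set.

Free actions of $\Z^n$ on finite-dimensional compact metric spaces have dynamic asymptotic dimension $n$ \cite{Pil}. By \eqref{kerr}, $n'=\eq\cT G\times\dX$ is at most $n$. Lemma \ref{lem:connected} and Theorem A give
\[n+1\leq\eq\cT G\times\bX\leq\max\{n'+1,n\},\]
so $n'=n$ and both inequalities are equalities.

Ad (b). Let $G=\Z^{n+1}\rtimes\{\pm1\}$, with $-1$ added to the standard generators, and let $\cF$ consist of the subgroups of $\Z^{n+1}$. On the sphere $S^{n+d+1}\subseteq\R^{n+1}\times\R^{d+1}$, let $-1$ act antipodally, and let $b\in\Z^{n+1}$ send $(x,z)$ to the normalisation of $(x+|z|b,z)$. The map $(x,z)\mapsto(x/|z|,z/|z|)$ identifies the complement of $S^n=\{z=0\}$ with $\R^{n+1}\times S^d$, where $b$ acts by translation. Put
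\[X=\Z^{n+1}\times S^d,\qquad\dX=S^n.\]
With the cross-polytope triangulations, $X$ is a free complex and $\dX$ is an $\cF$-complex. In particular, $\eq\cF G\times\dX\leq n$.

Let $m=\eq\cF G\times\bX$. The map $V\to G/\Z^{n+1}$ induces a simplicial $G$-map from $J_m$ to the $\ell_1$-sphere of $\R^{m+1}$, on which $G$ acts through $\pm1$. So there is an $\eps$-equivariant map $\psi$ from $\bX$ to this sphere. Extend it to $\Psi\colon S^{n+d+1}\to\R^{m+1}$ by
\[\Psi(u,z)=\sum_b\beta(u-b)\psi(b,z),\qquad(u,z)\in\R^{n+1}\times S^d.\]
This is continuous, because bounded changes of $u$ do not affect convergence to a point of $S^n$. For every $p$ we have $\|\Psi(p)\|\geq1-(n+1)\eps$ and $\|\Psi(p)+\Psi(-p)\|\leq\eps$. Hence $\Psi(p)\neq\Psi(-p)$ if $\eps$ is small, and the Borsuk--Ulam theorem yields $m\geq n+d+1$. Now \eqref{old} gives both required equalities.
\end{proof}

\subsubsection*{Remarks}

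Part (b) shows that \eqref{old} is the best estimate in terms of $n$ and $\dim X$ alone. In particular, its summand $1$, which is absent from the abbreviated statement in the introduction of \cite{Saw}, is needed.

We do not know whether $n+2$ can be replaced by $n+1$ in Theorem A(b). By Theorem A(a), the bound $n+1$ does hold when $\gd_\vcyc G\leq n+1$.

\section{Comparison with dynamic asymptotic dimension}\label{s:dad}

Let $A\subseteq G$ and $U\subseteq Y$. An \emph{$A$-chain in $U$} consists of points $y_0,\dots,y_k\in U$ and elements $s_l\in A$ with $y_l=s_ly_{l-1}$. Its \emph{product} is $s_k\cdots s_1$.

\begin{defi}[\cite{GWY}]
The \emph{dynamic asymptotic dimension} $\dad(G\curvearrowright Y)$ is the least $n$ such that, for every finite $A\subseteq G$, there is an open covering $U_0,\dots,U_n$ of $Y$ for which the $A$-chains in each $U_i$ have only finitely many products.
\end{defi}

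\begin{thm}\label{thm:dad}
Let $Y$ be a non-empty compact $G$-space and $n=\dad(G\curvearrowright Y)$. Then
\[n\leq\eq\Fin G\times Y\leq\max\{n+1,\ \gd_\Fin G\}.\]
If $\cd G<\infty$, so that $\Fin=\cT$, the upper bound can be replaced by $n+1$.
\end{thm}

\begin{proof}
The lower bound is known, cf.\ \cite[Section 4]{GWY}, and we recall the reason. Truncate an $\eps$-equivariant map into $J_N(\Fin)$, and colour the vertices by the copies of $V$. For small $\eps$, the second line of \eqref{labels} holds for all $s\in A$. The product of an $A$-chain in $U_i$ then carries a vertex of a fixed finite complex to another one. Stabilisers are finite, so there are finitely many products, and $n\leq N$.

Now let $n<\infty$ and let $m$ be the asserted upper bound. For coverings as in the definition and a fixed $y$, the sets $\{g:g^{-1}y\in U_i\}$ show that $\asdim G\leq n$. Hence in both cases every $\Fin$-complex admits a $G$-map to $J_m$; in the second case this is Lemma \ref{lem:cd}. Apply Proposition \ref{prop:join} with $E_0=\dots=E_n=J_m$ to obtain $\rho$ and $L$.

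Fix a large integer $r$. Take a covering $U_0,\dots,U_n$ for $A=S^{2r+1}$ and a subordinate partition of unity $(\varphi_i)$. With $\theta=1/(2n+2)$, put
\[u_i(y)=\max_{g\in G}\big(\varphi_i(gy)-|g|/r\big)_+,\qquad t_i=\frac{(u_i-\theta)_+}{\sum_l(u_l-\theta)_+}.\]
We have $\sum_iu_i\geq1$ and $|u_i(sy)-u_i(y)|\leq1/r$, so $\|t(sy)-t(y)\|\leq4(n+1)/r$. Since $\{u_i>0\}\subseteq S^rU_i$, the products of $S$-chains in $\{u_i>0\}$ lie in a finite set $F$.

Let $w_i(y,g)$ be the maximum of
\[\min\{\theta,\ u_i(y),\ u_i(s_1y),\ \dots,\ u_i(s_k\cdots s_1y)\}\]
over all expressions $g=s_k\cdots s_1$ with $k\geq0$ and $s_l\in S$. Only expressions whose partial products are distinct and lie in $F$ matter. So $w_i(\cdot,g)$ is continuous and vanishes for $g\notin F$. If $t_i(y)>0$, then $w_i(y,1)=\theta$. If also $t_i(sy)>0$, then $w_i(sy,g)=w_i(y,gs)$.

Thus normalising $\sum_gw_i(y,g)\,g^{-1}$ defines a continuous map from $\{t_i>0\}$ to the full simplicial complex on $G$. The subdivision of the latter is a $\Fin$-complex, so it maps equivariantly to $J_m$. The composition $e_i\colon\{t_i>0\}\to J_m$ satisfies $e_i(sy)=se_i(y)$ whenever both sides are defined. As in Step 5 of the proof of Theorem \ref{thm:ext}, now with the two middle points equal, the map $\rho(\sum_it_ie_i)$ is $8L(n+1)/r$-equivariant.
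\end{proof}

Both values in Theorem C occur for every $n\geq1$, namely for the Cantor set and the circle from Theorem \ref{thm:sharp}(a). Pilgrim \cite{Pil} proved that the dynamic asymptotic dimension of a free action on a finite-dimensional compact metric space is $\asdim G$ or $\infty$. If $\cd G<\infty$, the amenability dimension of such an action is therefore $\asdim G$, $\asdim G+1$, or $\infty$.

\appendix
\section{Lipschitz constants in families of discs}\label{app}

Gromov \cite{Gro} shortened families of loops in a simply connected complex by making the family cellular and then collapsing the $1$-skeleton. A relative version can be found in \cite[Section 5]{BMW}. We follow this idea for discs. It is essential for us that the constants do not depend on the size of the target.

Throughout, $J$ is a join of $m+1$ non-empty sets, $m\geq1$.

\subsection{Collapsing a skeleton}

\begin{lem}\label{lem:collapse}
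For every vertex $b$ of $J$ there is a homotopy $c^s\colon J\to J$, $s\in[0,1]$, that fixes $b$, starts at the identity, and satisfies $c^1(J^{(m-1)})=\{b\}$. It is Lipschitz on $J\times[0,1]$ with a constant depending only on $m$.
\end{lem}

\begin{proof}
Choose a vertex $b_i$ in each factor, with $b_0=b$. For a simplex $\sigma$, let $J_\sigma$ be the full subcomplex spanned by $\sigma$ and $b_0,\dots,b_m$. If $\dim\sigma<m$, then $\sigma$ misses a factor, so $J_\sigma$ is a cone.

First consider the join $\Sigma$ of two-point sets $\{b_i,b_i'\}$. By induction over skeleta, there is a piecewise linear homotopy from the inclusion of $\Sigma^{(m-1)}$ to the constant map $b$ that fixes $b$ and carries each $\sigma$ within $\Sigma_\sigma$. Extend it over each $m$-simplex by a piecewise linear retraction of $\sigma\times[0,1]$ onto $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$. Every simplex $\sigma$ is still carried within $\Sigma_\sigma$. Fix this homotopy.

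For general $J$, consider the simplicial map $J\to\Sigma$ that fixes each $b_i$ and sends the rest of the $i$-th factor to $b_i'$. It maps $J_\sigma$ isomorphically onto $\Sigma_{\sigma'}$, where $\sigma'$ is the image of $\sigma$. Transport the homotopy from $\sigma'$ to $\sigma$ by this isomorphism. The definitions agree on faces, and \eqref{wedge} gives a Lipschitz constant independent of $J$.
\end{proof}

\subsection{Deforming a family}

Let $B$ be the closed Euclidean unit ball in $\R^j$. For a map $f$ on $P\times B$ we write $f_p=f(p,\cdot)$.

\begin{prop}\label{prop:discs}
For $j<m$, $k\geq0$, and $L<\infty$ there is $L'=L'(j,k,m,L)$ with the following property. Let $P$ be a convex polytope of dimension at most $k$, and let $T_0\subseteq T\subseteq P$, with $T_0$ closed and $T$ open. Let $f\colon P\times B\to J$ be continuous. Assume that $f_p$ is $L$-Lipschitz on $\partial B$ for all $p$, and on $B$ for $p\in T$. Then $f$ is homotopic, relative to $P\times\partial B\cup T_0\times B$, to a map $f'$ such that every $f_p'$ is $L'$-Lipschitz.
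\end{prop}

\begin{proof}
We may assume that $j\geq1$, so $m\geq2$. Passing to a subjoin containing the image, we may also assume that $J$ is finite. A quantity is \emph{controlled} if it is bounded in terms of $j,k,m,L$, and a map is controlled if its Lipschitz constant is.

Choose a closed neighbourhood $T_1\subseteq T$ of $T_0$. Call a homotopy $(f^s)$ \emph{admissible} if:
\begin{enumerate}
\item[(i)] the map $(x,s)\mapsto f_p^s(x)$ is controlled on $\partial B\times[0,1]$ for every $p\in P$;
\item[(ii)] the map $f_p^s$ is controlled on $B$ for every $p\in T_1$ and every $s$.
\end{enumerate}
It suffices to find an admissible homotopy from $f^0=f$ to a family $f^1$ of controlled maps. Indeed, put
\[F_p^s(x)=\begin{cases}f_p^s\big(x/(1-s/2)\big),&|x|\leq1-s/2,\\ f_p^{2-2|x|}(x/|x|),&|x|\geq1-s/2.\end{cases}\]
This homotopy is stationary on $\partial B$, and $F^s_p$ is controlled if $s=1$ or $p\in T_1$. Stop it at time $s(p)$, where $s(\cdot)$ is continuous, vanishes on $T_0$, and equals $1$ outside $T_1$.

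We concatenate five admissible homotopies. Fix a vertex $b$ of $J$.

\emph{Step 1: making the maps constant near the centre.}
As $P$ is contractible and $J$ is connected, there is a continuous family of paths $\gamma_p\colon[0,1]\to J$ from $f_p(0)$ to $b$. We need $\gamma_p$ to be controlled for $p\in T$. This is vacuous if $T=\emptyset$, so the argument below proves the proposition in that case first. That case, applied with $j=1$ to the family $(\gamma_p)$, then provides controlled paths for all $p$.

At time $s$, use the map
\[x\mapsto\begin{cases}f_p\Big(\dfrac{4|x|-3s}{4-3s}\cdot\dfrac{x}{|x|}\Big),&|x|>3s/4,\\[2mm] \gamma_p\big(\min\{1,3s-4|x|\}\big),&|x|\leq3s/4.\end{cases}\]
This homotopy is admissible. Afterwards $f_p(x)=b$ for $|x|\leq1/2$, and $f_p$ is still controlled for all $p\in T$.

From now on we use the inversion $x\mapsto x/|x|^2$ to regard our maps as defined on $\Omega=\{x\in\R^j:|x|\geq1\}$. They equal $b$ for $|x|\geq2$. The inversion is $1$-Lipschitz on $\Omega$. So there is a controlled $L_1\geq1$ such that $f_p$ is $L_1$-Lipschitz on $\partial B$ for all $p$, and on $\Omega$ for $p\in T$.

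Conversely, suppose that a map on $\Omega$ has controlled local Lipschitz constants and equals $b$ outside a ball of controlled radius. Then it corresponds to a controlled map on $B$. All the homotopies below equal $b$ outside one bounded set, so they correspond to continuous homotopies on $B$.

\emph{Step 2: stretching.}
Let $\theta=1/(2m+2)$ and $\eta=\theta/L_1$. For $\lambda\geq1$, the map
\[r_\lambda\colon\Omega\to\Omega,\qquad r_\lambda(x)=x/\min\{\lambda,|x|\},\]
is $1$-Lipschitz and fixes $\partial B$. Choose a continuous $\lambda\colon P\to[1,\Lambda]$ equal to $1$ on $T_1$ and to $\Lambda$ outside $T$, and put $h_p=f_p\circ r_{\lambda(p)}$. For $\Lambda$ large enough (it need not be controlled),
\begin{equation}\label{osc}
|x-x'|\leq\eta\implies\|h_p(x)-h_p(x')\|\leq\theta\qquad(p\in P).
\end{equation}
This is clear for $p\in T$, so let $p\notin T$. If $|x|,|x'|\leq\Lambda$, then $r_\Lambda$ sends both points to $\partial B$, where $f_p$ is $L_1$-Lipschitz. Otherwise both have norm at least $\Lambda-1$, so $|r_\Lambda(x)-r_\Lambda(x')|\leq\eta/(\Lambda-1)$, and we use the uniform continuity of $f$.

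Moving the index of $r$ from $1$ to $\lambda(p)$ is an admissible homotopy from $f$ to $h$. Note that $h_p(x)=b$ for $|x|\geq2\lambda(p)$.

\emph{Step 3: cellular approximation in the parameter.}
Scale a fixed periodic triangulation of $\R^j$ so that the largest diameter of a closed vertex star is $\eta$. Let $\varphi_a$ be the barycentric coordinate of the vertex $a$. For each $a$ whose closed star meets $\Omega$, pick a point $x_a$ in the intersection. For all but finitely many $a$, we have $h_p(x_a)=b$ for all $p$; for these put $u_a(p)=b$. The remaining vertices give a map
\[P\to\prod_aJ,\qquad p\mapsto\big(\kappa(h_p(x_a))\big)_a,\]
into a finite complex whose cells are products of simplices.

Push this map off the open cells of dimension greater than $k$, each within its closure, as in the cellular approximation theorem. We get continuous maps $u_a\colon P\to J$ with $\supp u_a(p)\subseteq\supp\kappa(h_p(x_a))$. Since $(u_a(p))_a$ lies in the $k$-skeleton, at most $k$ of the points $u_a(p)$ are not vertices, for each $p$. Put
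\[w_a(p)=\kappa(u_a(p)),\qquad\alpha_a(p)=\min\big\{1,\ \theta^{-1}\big(1-\max_vu_a(p)_v\big)\big\}.\]
The functions $\alpha_a$ are continuous, $\sum_a\alpha_a(p)\leq k$, and $w_a(p)$ is a vertex unless $\alpha_a(p)=1$. Define
\[g_p(x)=\sum_a\varphi_a(x)w_a(p).\]
By \eqref{osc} and \eqref{trunc}, $\supp g_p(x)\subseteq\supp h_p(x)$. So $g_p$ takes values in $J$ and equals $b$ wherever $h_p$ does. Its Lipschitz constant is at most $C_j/\eta$ for every $p$, with $C_j$ depending only on $j$. The linear homotopy from $h$ to $g$ stays in $J$ and is admissible.

\emph{Step 4: collapsing.}
With $c^s$ from Lemma \ref{lem:collapse}, the homotopy $c^s\circ g_p$ is admissible, and all the maps $c^1g_p$ have controlled Lipschitz constants on $\Omega$. Let $Q_p$ be the union of the closed stars of the at most $k$ vertices $a$ with $\alpha_a(p)=1$. Outside $Q_p$, the point $g_p(x)$ is a combination of at most $j+1\leq m$ vertices. Hence $c^1g_p=b$ outside $Q_p$.

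\emph{Step 5: compressing.}
It remains to shrink the region between the stars. Take a continuous $\chi\colon\R\to[0,1]$ equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Writing $a=(a_1,\dots,a_j)$, put
\[\omega_p(u)=\min\Big\{1,\ \frac1\Lambda+\chi(u)+\sum_a\alpha_a(p)\sum_{i=1}^j\chi(u-a_i)\Big\}.\]
Let $A_p^s$ be the homeomorphism of $\R^j$ that applies $u\mapsto\int_0^u(1-s+s\omega_p)$ to each coordinate. It depends continuously on $(p,s)$, and so does its inverse. It fixes $[-2,2]^j$ pointwise, hence preserves $\Omega$, and it maps $[-2\Lambda,2\Lambda]^j$ into itself. Consider the homotopy
\[c^1g_p\circ(A_p^s)^{-1}.\]
It is stationary on $\partial B$. It is also stationary for $p\in T_1$, because then $c^1g_p=b$ outside $[-2,2]^j$. So it is admissible.

Near each point of $Q_p$, the homeomorphism $A_p^1$ is a translation, and outside $Q_p$ the map $c^1g_p$ is constant. Thus the final map has controlled local Lipschitz constants. It equals $b$ outside $A_p^1([-2\Lambda,2\Lambda]^j)$. This is a box containing the origin, with sides of length
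\[\int_{-2\Lambda}^{2\Lambda}\omega_p\leq10+6jk.\]
Therefore the final map corresponds to a controlled map on $B$, for every $p\in P$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} A.~Bartels, \emph{$K$-theory and actions on Euclidean retracts}, Proc. ICM 2018; arXiv:1801.00020.
\bibitem{BLR} A.~Bartels, W.~L\"uck, H.~Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. 12 (2008), 1799--1882.
\bibitem{BD} G.~Bell, A.~Dranishnikov, \emph{Asymptotic dimension}, Topology Appl. 155 (2008); arXiv:math/0703766.
\bibitem{BMW} J.~Block, F.~Manin, S.~Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907.
\bibitem{Bon} C.~B\"onicke, \emph{On the dynamic asymptotic dimension of \'etale groupoids}, arXiv:2307.07309.
\bibitem{Bro} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem{Dra} A.~Dranishnikov, \emph{Cohomological approach to asymptotic dimension}, Geom. Dedicata 141 (2009).
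\bibitem{Gro} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978).
\bibitem{GWY} E.~Guentner, R.~Willett, G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. 367 (2017); arXiv:1510.07769.
\bibitem{Ker} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020); arXiv:1710.00393.
\bibitem{LiW} K.~Li, G.~Wang, \emph{Diagonal and fine tower dimensions for minimal circle homeomorphisms and product actions}, arXiv:2611.19895.
\bibitem{LW} W.~L\"uck, M.~Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).
\bibitem{NR} A.~Nicas, D.~Rosenthal, \emph{Finitely $\mathcal F$-amenable actions and decomposition complexity of groups}, arXiv:1804.09207.
\bibitem{Pil} S.~Pilgrim, \emph{Topological rigidity of the dynamic asymptotic dimension}, Groups Geom. Dyn.; arXiv:2309.08328.
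\bibitem{Saw} D.~Sawicki, \emph{On equivariant asymptotic dimension}, Groups Geom. Dyn. 11 (2017); arXiv:1504.04648.
\end{thebibliography}

\end{document}
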